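\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Relaxation of anisotropic subdiffusions]{Anisotropic subdiffusion in a force field: exact relaxation exponents and failure of the Mittag-Leffler law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random time-change, multivariate subordinators, anomalous relaxation, continuous time random walks, maximal correlation}

\begin{abstract}
A confined diffusion, time-changed by an inverse $\alpha$-stable subordinator, approaches equilibrium at the rate $t^{-\alpha}$, whatever the potential. We show that this universality is lost in an anisotropic medium, where each direction has its own random clock. For two independent stable clocks and a general non-separable potential, the distance from equilibrium is of exact order $t^{-\gamma}$, where
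\[
\sin\pi(\alpha_1-\gamma)\,\sin\pi(\alpha_2-\gamma)=\rho^2\sin\pi\alpha_1\,\sin\pi\alpha_2
\]
and $\rho$ is the maximal correlation of the two components at equilibrium. The same law holds for a large class of continuous time random walks. We also give a dimension-free bound on the exponent for any number of independent clocks and, for harmonic networks, we determine which multivariate stable subordinators preserve the rate $t^{-\alpha}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(H_1,\dots,H_d)$ be a multivariate subordinator with strictly increasing components, and let
\[
L_i(t)=\inf\{s>0:H_i(s)>t\}.
\]
Beghin, Macci and Ricciuti \cite{BMR} proposed the componentwise time-change $(B_1(L_1(t)),B_2(L_2(t)))$ of a Brownian motion as a model for a particle whose trapping depends on the direction. They obtained a governing equation in two time variables, valid for Markov processes with independent components, and a limit theorem for continuous time random walks (CTRWs). The theory was extended in \cite{IR}, which includes operator stable subordinators.

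This paper concerns the same particle in a force field $-\nabla V$, namely the solution of
\begin{equation}\label{sde}
X_i(t)=x_i-\int_0^t\nabla_iV(X(s))\,dL_i(s)+\sqrt2\,B_i(L_i(t)),\qquad i=1,\dots,d,
\end{equation}
where $B$ is a standard Brownian motion independent of the clocks $L_i$. Each component may be a vector, so that \eqref{sde} also describes $d$ interacting subdiffusive particles. The equilibrium law is $\mu(dx)=e^{-V(x)}dx$. We put $P_t\varphi(x)=\E_x\varphi(X(t))$ and measure the distance from equilibrium by
\[
\|P_t\|=\sup\bigl\{\|P_t\varphi\|_{L^2(\mu)}:\ \mu(\varphi)=0,\ \mu(\varphi^2)=1\bigr\}.
\]

The isotropic case is classical; see \cite{MBK}, \cite{MWW}, \cite{LMS}, the book \cite{MS} and the survey \cite{BT}. If all the $L_i$ are the same inverse $\alpha$-stable subordinator, the density solves the fractional Fokker--Planck equation
\[
\frac{\partial^\alpha p}{\partial t^\alpha}=\Delta p+\nabla\cdot(p\nabla V).
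\]
Each mode then relaxes as a Mittag-Leffler function $\mathcal E_\alpha(-\lambda t^\alpha)$, and $\|P_t\|\asymp t^{-\alpha}$ for every potential with a spectral gap. The potential affects only the constant. Likewise, if the clocks have indices $\alpha_i$ and $V$ is a sum of functions of single components, then \eqref{sde} is of the type treated in \cite{BMR} and the exponent is $\min_i\alpha_i$. For other potentials the motions in different directions do not commute. The law of $X(t)$ then depends on the order in which the clocks have increased, and the usual subordination formula is not available.

Our main result, Theorem \ref{main}, determines the relaxation law in this situation for two independent stable clocks. Under standard regularity and confinement assumptions, for every non-separable $V$,
\[
\|P_t\|\asymp t^{-\gamma},
\]
where $\gamma$ is the unique root in $(0,\alpha_1\wedge\alpha_2)$ of
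\begin{equation}\label{gamma}
\sin\pi(\alpha_1-\gamma)\,\sin\pi(\alpha_2-\gamma)=\rho^2\sin\pi\alpha_1\,\sin\pi\alpha_2 .
\end{equation}
Here $\rho$ is the maximal correlation under $\mu$, that is, the supremum of the correlations between a function of $x_1$ and a function of $x_2$. For equal indices,
\begin{equation}\label{equal}
\gamma=\alpha-\frac1\pi\arcsin(\rho\sin\pi\alpha).
\end{equation}
Thus any coupling, however weak, changes the exponent, and the potential enters through a single number. In particular the trapping indices cannot be read off the relaxation curve, as they can in the isotropic theory.

We are not aware of earlier results on the relaxation of \eqref{sde} with distinct clocks and interacting components. The closest work is in the physics literature: \cite{LLMA} showed that successive waits for independent aged clocks produce logarithmic time, and \cite{San} used this, through scaling arguments and simulations, for single files of CTRWs. Our proof uses some known ideas. The gap between two renewal clocks is an oscillating random walk in the sense of \cite{Kem}, whose recurrence was studied in \cite{RF} and, by power Lyapunov functions, in \cite{MPW}. The maximal correlation is known to govern the two-component Gibbs sampler \cite{Amit}, \cite{LWK}. Combining these facts suggests \eqref{gamma} as a moment condition of Kesten--Goldie type \cite{Gol}.

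The main difficulty is the lower bound. The operator $P_t$ is an average of products of non-commuting operators, and the contributions to its slowest mode might cancel. We exclude this by a quadratic inequality (Proposition \ref{key}). The positivity behind it is the elementary one that underlies Vigon's theorem on philanthropists \cite{Vig}.

The paper is organized as follows. Section 2 introduces the random walks and collects renewal estimates. In Section 3 we prove the law $t^{-\gamma}$ for CTRWs on an arbitrary product space. In Section 4 we pass to the limit and prove the main theorem. There we also treat any number of independent clocks (Theorem \ref{many}) and arbitrary multivariate stable subordinators with harmonic potentials (Theorem \ref{dep}). In these last two settings we obtain bounds on the exponent, not its value.

\vspace{0.1cm}
\textit{Notation:} We write $\alpha_*=\min_i\alpha_i$. The letters $c,C$ denote positive constants which may change from line to line, and $a(t)\asymp b(t)$ means that $c\le a(t)/b(t)\le C$ for all large $t$. We write $\E[Y;A]$ for $\E[Y\one_A]$.

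\section{Random walks driven by several renewal processes}

\subsection{Preliminaries}

Let $\mu$ be a probability measure on a product $E_1\times\dots\times E_d$. Let $\HH$ be the real Hilbert space of mean-zero functions in $L^2(\mu)$, and let $\Pi_i$ be the conditional expectation given all components but the $i$-th. It is an orthogonal projection on $\HH$.

Consider $d$ independent renewal processes, which we call clocks. The inter-arrival times of clock $i$ are copies of a variable $J_i$ with tail $\bar F_i$, and its arrival times are called epochs. At each epoch of clock $i$ the particle jumps according to a $\mu$-reversible kernel $K_i$ which changes only the $i$-th component. In Sections 2 and 3, $P_t$ is the transition operator of this CTRW from time $0$ to time $t$. We assume that, for some $n\ge1$,
\begin{itemize}
\item[(K)] $0\le K_i-\Pi_i\le(1-g/n)(I-\Pi_i)$ as quadratic forms, where $g\in(0,1)$;
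\item[(F)] $J_i$ has a non-increasing density $f_i$ on $(0,\infty)$, and
\[
|n\bar F_i(y)-a_iy^{-\alpha_i}|\le My^{-\alpha_i}(1+y)^{-\delta_0},\qquad y>0,
\]
where $\alpha_i\in(0,1)$ and $a_i,M,\delta_0>0$.
\end{itemize}
For a single walk one takes $n=1$. The parameter $n$ is needed for the diffusion limit. \emph{In Sections 2 and 3, all constants and all limits are uniform over the walks with given $d,\alpha_i,a_i,M,\delta_0,g$ and, in Section 3, given $\rho$. In particular they are uniform in $n$.}

\begin{ex}
For $n=1$, condition (K) holds for the Gibbs sampler $K_i=\Pi_i$, and for the lazy version of any reversible kernel with a spectral gap which is uniform in the frozen components. Condition (F) holds for $\bar F_i(y)=(1+y)^{-\alpha_i}$ and for Mittag-Leffler inter-arrival times.
\end{ex}

By monotonicity, $\bar F_i(y)-\bar F_i(2y)\le yf_i(y)\le2\bar F_i(y/2)$. Hence (F) gives
\begin{equation}\label{tails}
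\frac c{(1+y)^{\alpha_i}}\le n\bar F_i(y)\le\frac C{y^{\alpha_i}},\qquad
\frac c{(1+y)^{1+\alpha_i}}\le nf_i(y)\le\frac C{y^{1+\alpha_i}} .
\end{equation}

By (K) we can write
\[
K_i=\frac gn\,\Pi_i+\Bigl(1-\frac gn\Bigr)K_i',\qquad \Pi_i\le K_i'\le I,\qquad K_i'\Pi_i=\Pi_iK_i'=\Pi_i .
\]
Mark each epoch independently with probability $g/n$. To an epoch of clock $i$ attach $\Pi_i$ if it is marked and $K_i'$ otherwise. Let $U(t)$ be the product, from left to right in chronological order, of the operators attached to the epochs in $[0,t]$. Then $\|U(t)\|$ is non-increasing and at most $1$, and
\[
P_t=\E\,U(t).
\]

\subsection{Renewal estimates}

Let $O_i(z)$ be the overshoot of clock $i$ over the level $z$, and put
\[
\kappa_i(s)=\frac{\sin\pi\alpha_i}{\sin\pi(\alpha_i-s)},\qquad 0\le s<\alpha_i .
\]
We need a uniform version of the Dynkin--Lamperti theorem (see \cite{Fel}, Chapter XIV).

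\begin{prop}\label{over}
For $s\in(0,\alpha_i)$ and all sufficiently small $\delta>0$,
\begin{equation}\label{mom}
|\E\,O_i(z)^s-\kappa_i(s)z^s|\le Cz^{s-\delta},\qquad z\ge1 .
\end{equation}
As $z\to\infty$, the law of $O_i(z)/z$ converges to the law on $(0,\infty)$ with density $\frac{\sin\pi\alpha_i}{\pi}x^{-\alpha_i}(1+x)^{-1}$.
\end{prop}

\begin{proof}
Drop the index $i$ and take $\delta<\min(s,\delta_0,1-\alpha)$. Let $\phi_0(x)=\kappa(s)x^s$ for $x\ge0$ and $\phi_0(x)=|x|^s$ for $x<0$. For $x>0$, the reflection formula gives
\[
\int_0^\infty\phi_0'(x-y)y^{-\alpha}dy=sx^{s-\alpha}\bigl[\kappa(s)\mathrm B(s,1-\alpha)-\mathrm B(s,\alpha-s)\bigr]=0,
\]
where $\mathrm B$ is the Beta function. Therefore, by (F),
\[
\bigl|n\E[\phi_0(x-J)-\phi_0(x)]\bigr|=\Bigl|\int_0^\infty\phi_0'(x-y)\,n\bar F(y)\,dy\Bigr|\le Cx^{s-\alpha-\delta}.
\]
The function $\phi=\max(\phi_0,1)$ is Lipschitz, and $\phi-\phi_0$ is bounded by $1$ and vanishes outside some interval $[-b,b]$. For $x>2b$ we have $n\PP(|x-J|\le b)\le Cx^{-1-\alpha}$. For $0\le x\le2b$ we have $n\E|\phi(x-J)-\phi(x)|\le Cn\E\min(J,J^s)\le C$. With \eqref{tails}, these bounds give
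\[
|\E\phi(x-J)-\phi(x)|\le C(1+x)^{s-\delta}\bar F(x),\qquad x\ge0 .
\]
Let $\Sigma_k$ be the $k$-th epoch, $\Sigma_0=0$, and let $N$ be the first $k$ with $\Sigma_k>z$. Summing the increments of $\phi(z-\Sigma_k)$, we obtain
\[
|\E\phi(-O(z))-\phi(z)|\le C(1+z)^{s-\delta}\,\E\sum_{k<N}\bar F(z-\Sigma_k)=C(1+z)^{s-\delta}.
\]
This proves \eqref{mom}.

Now take any sequence of walks and of levels $z\to\infty$. By \eqref{mom}, the laws of $O(z)/z$ are tight and every limit has moments $\kappa(s)$ for $0<s<\alpha$. These moments determine the restriction of the limit to $(0,\infty)$, and they are the moments of the stated probability density.
\end{proof}

\begin{prop}\label{aux}
\emph{(i)} Suppose that inter-arrival times are drawn one at a time, each from a clock chosen according to the past. If $N$ is a stopping time with $\E N\le bn$, then the sum $\Sigma$ of the first $N$ of them satisfies $\PP(\Sigma>x)\le Cbx^{-\alpha_*}$ for $x\ge1$.

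\emph{(ii)} The time $W$ from an epoch of a clock to the first marked epoch of that clock (zero if the epoch itself is marked) satisfies $\PP(W>x)\le Cx^{-\alpha_*}$.

\emph{(iii)} Fix $b>0$. Given the epochs and marks in $[0,s]$, the probability that a clock has an epoch in $[s+x-b,s+x]$ tends to $0$ as $x\to\infty$, uniformly in $s$ and in the conditioning.
\end{prop}

\begin{proof}
By Wald's argument, $x\PP(\Sigma>x)\le\E N\,\max_i\E(J_i\wedge x)\le Cbx^{1-\alpha_*}$. This is (i), and (ii) is the case $b=1/g$.

For (iii), the time from $s$ to the next epoch has a non-increasing conditional density, which is therefore at most $1/y$ at $y$. It lies in $[x-\sqrt x,x]$ with probability at most $\sqrt x/(x-\sqrt x)$. If it is smaller, the event requires $O_i(z)\le b$ for a given $z\ge\sqrt x-b$. The probability of this tends to $0$ by Proposition \ref{over}.
\end{proof}

\section{Relaxation of random walks with two clocks}

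In this section $d=2$. The maximal correlation is $\rho=\|\Pi_1\Pi_2\|$, and we assume $0<\rho<1$. The function
\[
q(s)=\rho\sqrt{\kappa_1(s)\kappa_2(s)},\qquad0\le s<\alpha_*,
\]
is log-convex, equals $\rho$ at $0$ and tends to infinity at $\alpha_*$. So $q(\gamma)=1$, which is equation \eqref{gamma}, has exactly one root, and $q<1$ on $[0,\gamma)$.

\subsection{The gap between the clocks}

The \emph{gap} at an epoch $\theta$ is the first epoch of clock 1 in $[\theta,\infty)$ minus the first epoch of clock 2 in $[\theta,\infty)$. It is positive exactly when $\theta$ belongs to clock 2; ties have probability zero. Successive gaps form a Markov chain, which moves from $z>0$ to $z-J_2$ and from $z<0$ to $z+J_1$. We reveal the mark of an epoch together with the inter-arrival time that follows it.

Let $\E_z$ refer to the system which has an epoch at time $0$ with gap $z$, and put
\[
u_t(z)=\E_zU(t).
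\]
Suppose $|z|\le b$. Let $\theta$ be the first epoch at which the gap lies outside $[-b,b]$, and let $\zeta$ be that gap. Any inter-arrival time larger than $2b$ causes the exit, so the mean number of steps is at most $C_bn$. The later pending epoch $\theta+|\zeta|$ is at most $b$ plus the sum of the times drawn. By Proposition \ref{aux}(i),
\begin{equation}\label{exit}
\PP_z(\theta+|\zeta|>x)\le C_bx^{-\alpha_*}.
\end{equation}

Starting from a gap of size $z$, one clock, say $i$, acts alone for a time $z$. We call this a \emph{run}. The other clock then takes over, with a gap of size $O_i(z)$. The run has no marked epoch exactly when $W>z$, and then $O_i(z)\le W$. By Propositions \ref{over} and \ref{aux}(ii), we can fix $r\ge1$ and $p>0$ such that, for every $z>r$, with probability at least $p$ the run has a marked epoch and $O_i(z)>r$.

Starting from a gap of size larger than $r$, we divide time into \emph{stages}. A stage consists of one run, followed, if the new gap has size at most $r$, by all further steps until the size exceeds $r$. The stage is \emph{good} if its run has a marked epoch and $O_i(z)>r$. Otherwise it is \emph{bad}.

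After $k$ stages, let $T_k$ be the time, $Z_k>r$ the size of the gap, $i_k$ the clock about to act, and $\F_k$ the information revealed. Then
\[
T_{k+1}=T_k+Z_k+\xi_{k+1},
\]
where $\xi_{k+1}=0$ for a good stage. In conditional expectations given $\F_k$, the words good and bad refer to stage $k+1$. By \eqref{exit} and Proposition \ref{aux}(ii), for $0<s<\alpha_*$,
\begin{equation}\label{bad}
\PP(\xi_{k+1}>x\mid\F_k)\le Cx^{-\alpha_*},\qquad\E[Z_{k+1}^s;\text{bad}\mid\F_k]\le C.
\end{equation}
Put $\psi_k^{(s)}=\sqrt{\kappa_{i_k}(s)}\,Z_k^s$. Since $\E[O_i(z)^s;\text{bad}]\le r^s+\E W^s\le C$, formula \eqref{mom} gives, for some $\delta\in(0,s)$,
\begin{equation}\label{drift}
\rho\,\E[\psi_{k+1}^{(s)};\text{good}\mid\F_k]=q(s)\psi_k^{(s)}+O(Z_k^{s-\delta}).
\end{equation}

The product of the operators in a good stage is the projection of its clock. A string of $l$ consecutive good stages gives an alternating product of $l$ projections, of norm at most $\rho^{l-1}$. Let $\nu_k$ be the number of pairs of consecutive good stages among the first $k$, increased by $1$ if stage $k$ is good. Put $w_k=\rho^{\nu_k}$ and $w_0=1$. Then
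\begin{equation}\label{norm}
\|U(t)\|\le w_k/\rho\qquad\text{for }t\ge T_k .
\end{equation}
Moreover $w_{k+1}=\rho w_k$ if stage $k+1$ is good, and $w_l\le w_k/\rho$ for all $l\ge k$. Given the past, the next two stages are both good with probability at least $p^2$. Hence, for every stopping time $\tau$,
\begin{equation}\label{sumw}
\E\Bigl[\sum_{k\ge\tau}w_k\Bigm|\F_\tau\Bigr]\le Cw_\tau\qquad\text{on }\{\tau<\infty\}.
\end{equation}

\begin{prop}\label{green}
For $|z|>r$, $0<s<\gamma$ and $x>0$,
\begin{equation}\label{gr}
\sum_{k\ge0}\E_z[w_kZ_k^s]\le C_s|z|^s,\qquad\sum_{k\ge0}\E_z[w_k;Z_k>x]\le C(|z|/x)^\gamma .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{bad} and \eqref{drift},
\[
\E[w_{k+1}\psi_{k+1}^{(s)}\mid\F_k]\le q(s)w_k\psi_k^{(s)}+Cw_kZ_k^{s-\delta}.
\]
If $s<\gamma$, the right side is at most $q'w_k\psi_k^{(s)}+Cw_k$ with $q'<1$. Iterating and using \eqref{sumw} gives the first bound.

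Now take $s=\gamma$. By the first bound, the error terms have total mean at most $C|z|^{\gamma-\delta}$. Optional stopping and Fatou's lemma give $\E_z[w_\tau Z_\tau^\gamma;\tau<\infty]\le C|z|^\gamma$ for every stopping time $\tau$. Let $\tau$ be the first $k$ with $Z_k>x$ and apply \eqref{sumw}.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
For all $t>0$ and $z\ne0$,
\begin{equation}\label{up}
\E_z\|U(t)\|\le C(1+|z|)^\gamma t^{-\gamma},\qquad\|P_t\|\le Ct^{-\gamma}.
\end{equation}
Moreover, fix $b$ and let $(\theta,\zeta)$ be as in \eqref{exit}. As $t\to\infty$, uniformly in $|z|\le b$ and in operator norm,
\begin{equation}\label{slow}
u_t(z)=\E_z[U(\theta-)u_t(\zeta)]+o(t^{-\gamma}),\qquad P_t=\E\,u_t(J_1-J_2)+o(t^{-\gamma}).
\end{equation}
\end{prop}

\begin{proof}
We may assume $t\ge1$. For $|z|>r$, integration of \eqref{gr} over $x\in(0,t)$ gives
\begin{equation}\label{trunc}
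\sum_k\E_z[w_k(Z_k\wedge t)]\le C|z|^\gamma t^{1-\gamma}.
\end{equation}
By \eqref{norm}, \eqref{bad} and \eqref{sumw},
\[
t\,\E_z\|U(t)\|\le\E_z\int_0^t\|U(y)\|dy\le\frac1\rho\sum_k\E_z\bigl[w_k(Z_k\wedge t+\xi_{k+1}\wedge t)\bigr]\le C|z|^\gamma t^{1-\gamma}.
\]
For $|z|\le r$, use the Markov property at the exit from $[-r,r]$. By \eqref{exit},
\[
\E_z\|U(t)\|\le\PP_z(\theta>t/2)+Ct^{-\gamma}\E_z(1+|\zeta|)^\gamma\le Ct^{-\gamma}.
\]
For the original walk, argue in the same way at the first epoch. There $(\theta,\zeta)=(J_1\wedge J_2,J_1-J_2)$, which also satisfies \eqref{exit}. This proves \eqref{up}.

By the Markov property, $t^\gamma$ times the norm of either error in \eqref{slow} is at most
\[
2t^\gamma\PP(\theta>t/2)+t^\gamma\E\bigl[\|u_{t-\theta}(\zeta)-u_t(\zeta)\|;\theta\le t/2\bigr].
\]
The first term tends to $0$. By \eqref{up}, the event $\{\theta+|\zeta|>b'\}$ contributes at most $C_b(b')^{\gamma-\alpha_*}$ to the second, for any $b'\ge1$. Finally, for $|z'|\le b'$, $0\le y\le b'$ and large $t$,
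\[
\|u_{t-y}(z')-u_t(z')\|\le2\,\E_{z'}\bigl[\|U(t/2)\|;\text{ some epoch lies in }[t-b',t]\bigr].
\]
This is $o(t^{-\gamma})$ by \eqref{up} and Proposition \ref{aux}(iii) with $s=t/2$. Let $t\to\infty$ and then $b'\to\infty$.
\end{proof}

\subsection{The lower bound from a large gap}

The non-negative operator $S=\Pi_1\Pi_2\Pi_1$ has norm $\rho^2$. For $t\ge2/\rho^2$, let $e=e_t$ be any unit vector in its spectral subspace for $[\rho^2-1/t,\rho^2]$. Then
\begin{equation}\label{e}
\Pi_1e=e,\qquad\|S^je-\rho^{2j}e\|\le j\rho^{2j-2}/t\le C/t\qquad(j\ge0).
\end{equation}

\begin{prop}\label{far}
There is $z_0>r$ such that $\langle e,u_t(z)e\rangle\ge t^{-\gamma}$ for all $z\in[z_0,2z_0]$ and all large $t$.
\end{prop}

\begin{proof}
Let $z>r$, so that clock 2 acts first. Let $\beta\le\infty$ be the number of good stages before the first bad one. We set $\rho^\infty=0$ and $T_\infty=\infty$.

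\emph{Step 1: positivity before $T_\beta$.} Suppose $T_k\le t<T_{k+1}$ with $k<\beta$. Then $U(t)$ is an alternating product of $k$ projections, followed by an operator $D$ with $D\ge\Pi_{i_k}$ and $D\Pi_{i_k}=\Pi_{i_k}$. If $k=2j$, then $\langle e,U(t)e\rangle=\langle S^je,De\rangle$ and $\langle e,De\rangle\ge\langle e,Se\rangle$. If $k=2j+1$, then $\langle e,U(t)e\rangle=\langle S^{j+1}e,e\rangle$. In both cases \eqref{e} gives
\[
\langle e,U(t)e\rangle\ge\rho^{k+2}-C/t .
\]
Let $\tau$ be the first index with $Z_\tau>t$. On $\{\tau<\beta\}$ we have $t<T_{\tau+1}\le T_\beta$. Stage $\tau+1$ is good with conditional probability at least $p$, so
\begin{equation}\label{split}
\langle e,u_t(z)e\rangle\ge p\rho^2\,\E_z[\rho^\tau;\tau\le\beta]-\E_z[\|U(t)\|;T_\beta\le t]-C/t .
\end{equation}

\emph{Step 2: the main term.} On $\{k\le\beta\}$ we have $w_k=\rho^k$. Apply optional stopping at $\tau\wedge l$ to $\rho^k\psi_k^{(\gamma)}\one_{\{k\le\beta\}}$, using \eqref{drift} and \eqref{gr}. The event $\{\tau>l\}$ contributes at most $C\rho^lt^\gamma$, which vanishes as $l\to\infty$. Thus, for all large $z$,
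\[
\E_z[\rho^\tau Z_\tau^\gamma;\tau\le\beta]\ge2cz^\gamma-Cz^{\gamma-\delta}\ge cz^\gamma .
\]
Fix $s\in(\gamma,\alpha_*)$. For $t>z$, \eqref{drift} and \eqref{gr} also give
\[
\E_z[\rho^\tau Z_\tau^s;\tau\le\beta]\le C\sum_k\E_z[w_kZ_k^s;Z_k\le t]\le Cz^\gamma t^{s-\gamma}.
\]
So $\{Z_\tau>\Lambda t\}$ contributes at most $C\Lambda^{\gamma-s}z^\gamma$ to the previous expectation. Taking $\Lambda$ large and fixed, we find
\[
\E_z[\rho^\tau;\tau\le\beta]\ge c(z/t)^\gamma .
\]

\emph{Step 3: the error term.} On $\{T_\beta\le t\}$ we have $\|U(t)\|\le\rho^{\beta-1}$, and at least one of the following events occurs:
\[
\{T_{\beta+1}\le t/2\},\qquad\{\xi_{\beta+1}>t/4\},\qquad\{Z_0+\dots+Z_\beta>t/4\}.
\]
By the Markov property, \eqref{up} and \eqref{bad}, the first contributes at most
\[
Ct^{-\gamma}\E_z[\rho^\beta Z_{\beta+1}^\gamma]\le Ct^{-\gamma}\sum_k\rho^k\le Ct^{-\gamma},
\]
with $C$ independent of $z$. By \eqref{bad}, the second contributes at most $Ct^{-\alpha_*}$.

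For the third, put $\varepsilon(x)=\sup_{|y|\ge x}\E_y\rho^\beta$ for $x>r$. As the initial gap grows, the first stage is good with probability tending to $1$, and $Z_1\to\infty$ in probability. By induction $\beta\to\infty$ in probability, so $\varepsilon(x)\to0$. By \eqref{trunc}, for any $b>r$ the third contribution is at most
\[
\frac Ct\sum_k\E_z[\rho^k(Z_k\wedge t)\varepsilon(Z_k);k\le\beta]\le\frac{Cb}t+C\varepsilon(b)z^\gamma t^{-\gamma}.
\]
It is therefore $o(t^{-\gamma})$, uniformly for bounded $z$.

Altogether, \eqref{split} gives $t^\gamma\langle e,u_t(z)e\rangle\ge cz^\gamma-C-o(1)$. It remains to choose $z_0$ large.
\end{proof}

\subsection{Absence of cancellations}\label{canc}

By \eqref{slow}, $P_te$ is asymptotically an average of the vectors $u_t(z)e$. Proposition \ref{far} gives no information on their direction for small $z$, so we must show that the average cannot vanish.

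Fix $R\ge2z_0$. From now on $c$ and $C$ are also independent of $R$. Let $(\theta,\zeta)$ describe the exit of the gap from $[-2R,2R]$, with $(\theta,\zeta)=(0,z)$ and $U(0-)=I$ if $|z|>2R$. Define
\[
h(z)=t^\gamma\,\E_z[U(\theta-)u_t(\zeta)]\,e,\qquad m=\E\,h(J_1-J_2).
\]
Conditioning on the first step gives the exact equations
\begin{equation}\label{harm}
h(x)=K_2\,\E h(x-J_2),\qquad h(-x)=K_1\,\E h(J_1-x),\qquad0<x\le2R.
\end{equation}
By Propositions \ref{upper} and \ref{far}, for $t$ larger than some $t_R$,
\begin{equation}\label{hb}
\|h(z)\|\le C(1+|z|)^\gamma,\qquad\|m\|\le C,\qquad\langle e,h(z)\rangle\ge\tfrac12\ \text{ on }[z_0,2z_0].
\end{equation}
In addition,
\begin{equation}\label{mP}
\|m-t^\gamma P_te\|\to0\qquad\text{as }t\to\infty .
\end{equation}

In view of the diffusion limit, we allow a second inner product $\langle\cdot,\cdot\rangle_-$ on $\HH$. We require that, for some $\Theta\ge1$ and all $v\in\HH$,
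\begin{equation}\label{weak}
\tfrac12\langle e,v\rangle\le\|v\|_-\le\|v\|,\qquad n\|(I-K_i)v\|_-\le\Theta\|v\| .
\end{equation}
Let $\chi$ be the continuous function which equals $1$ on $[-R,R]$, vanishes outside $[-2R,2R]$ and is linear in between. Put $G=\chi\,(h-m)$ and
\begin{gather*}
G_1=G(J_1),\qquad G_2=G(-J_2),\qquad\omega=R^{\gamma-\alpha_*}+\Theta\|m\|,\\
\mathcal I_1=n^2\,\E\bigl[\chi(J_1)\langle h(J_1-J_2)-h(J_1),G_1\rangle_-\bigr],\\
\mathcal I_2=n^2\,\E\bigl[\chi(-J_2)\langle h(J_1-J_2)-h(-J_2),G_2\rangle_-\bigr].
\end{gather*}

\begin{prop}\label{key}
There is $c_R>0$ such that, for $t\ge t_R$,
\begin{equation}\label{keyineq}
c\,(\tfrac14-\omega)_+^2+c_R\,n\E\bigl[\|G_1\|_-^2+\|G_2\|_-^2\bigr]+\mathcal I_1+\mathcal I_2\le C\omega^2 .
\end{equation}
The constants do not depend on $\Theta$ or on the second inner product.
\end{prop}

\begin{proof}
Let $G_{12}=G(J_1-J_2)$ and $\mathcal Q=\E[\|G_1\|_-^2+\|G_2\|_-^2-\|G_{12}\|_-^2]$. Expanding $\E\|G_{12}-G_1-G_2\|_-^2\ge0$ and using independence, we get
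\begin{equation}\label{boch}
\tfrac12\mathcal Q+\E\langle G_{12}-G_1,G_1\rangle_-+\E\langle G_{12}-G_2,G_2\rangle_-\le\langle\E G_1,\E G_2\rangle_- .
\end{equation}
We multiply this by $n^2$ and estimate each term. The estimates involving $G_2$ are symmetric to those involving $G_1$.

\emph{Step 1: $\mathcal Q$ is coercive.} Computing the density of $J_1-J_2$, we find
\begin{align*}
\mathcal Q={}&\int_0^\infty\|G(x)\|_-^2\,\E[f_1(x)-f_1(x+J_2)]\,dx\\
&+\int_0^\infty\|G(-x)\|_-^2\,\E[f_2(x)-f_2(x+J_1)]\,dx .
\end{align*}
Both weights are non-negative, because the densities are non-increasing. By \eqref{tails}, for each $b$ there is $b'$ such that $f_1(x+y)\le f_1(x)/2$ whenever $x\le b$ and $y\ge b'$. Hence
\[
n\E[f_1(x)-f_1(x+J_2)]\ge\tfrac12n\bar F_2(b')f_1(x)\ge c_bf_1(x),\qquad0<x\le b.
\]
With $b=2R$, this bounds $n^2\mathcal Q/4$ from below by the second term of \eqref{keyineq}. On $[z_0,2z_0]$ we have $nf_1\ge c$, and $\|G\|_-\ge\frac14-\omega$ by \eqref{hb} and \eqref{weak}. So the choice $b=2z_0$ bounds $n^2\mathcal Q/4$ from below by the first term of \eqref{keyineq}.

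\emph{Step 2: the right side.} Put $\bar h(x)=\E h(x-J_2)$ for $x>0$. Then $\|\bar h(x)\|\le C(1+x)^\gamma$ and $\E\bar h(J_1)=m$. Since $n\E[(1+J_1)^\gamma;J_1>R]\le CR^{\gamma-\alpha_1}$, equation \eqref{harm} yields
\[
\|n\E G_1-n(K_2-I)m\|\le CR^{\gamma-\alpha_1}.
\]
Thus $\|n\E G_1\|_-\le C\omega$, and $n^2$ times the right side of \eqref{boch} is at most $C\omega^2$.

We record a consequence. Let $\Psi$ be a function with values in the completion of $(\HH,\|\cdot\|_-)$ such that
\begin{equation}\label{Psi}
\|\Psi(0)\|_-\le C\omega,\qquad\|\Psi(x)-\Psi(0)\|_-\le C\omega x/R\qquad(0<x\le2R).
\end{equation}
Then
\begin{equation}\label{Psi2}
|n\E\langle\Psi(J_1),G_1\rangle_-|\le C\omega^2+C\omega R^{\gamma-1}n\E[J_1;J_1\le2R]\le C\omega^2 .
\end{equation}

\emph{Step 3: the cut-off error.} We have
\[
n^2\E\langle G_{12}-G_1,G_1\rangle_-=\mathcal I_1+n\E\langle\Psi(J_1),G_1\rangle_-,
\]
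where
\[
\Psi(x)=n\E\bigl[(\chi(x-J_2)-\chi(x))(h(x-J_2)-m)\bigr].
\]
It remains to check \eqref{Psi}. For $0\le x\le2R$,
\[
\|\Psi(x)\|\le Cn\E[\min(1,J_2/R)(R+J_2)^\gamma]\le CR^{\gamma-\alpha_2}.
\]
This gives the first bound, and also the second when $x\ge R$. For $0\le x<R$,
\[
\Psi(x)=\int_R^\infty(\chi(-y)-1)(h(-y)-m)\,nf_2(x+y)\,dy .
\]
For every $b>0$, monotonicity and \eqref{tails} give
\[
\int_b^\infty n|f_2(y)-f_2(x+y)|\,dy=\int_b^{b+x}nf_2(y)\,dy\le Cxb^{-1-\alpha_2}.
\]
Summing over the intervals $[b,2b]$ with $b=2^jR$, $j\ge0$, we obtain $\|\Psi(x)-\Psi(0)\|\le CxR^{\gamma-1-\alpha_2}$, as required.
\end{proof}

\begin{te}\label{walk}
Let $d=2$ and $0<\rho<1$, and let \emph{(K)} and \emph{(F)} hold with $n=1$. Then $\|P_t\|\asymp t^{-\gamma}$, where $\gamma$ is given by \eqref{gamma}.
\end{te}

\begin{proof}
The upper bound is \eqref{up}. For the lower bound, apply Proposition \ref{key} with $\|\cdot\|_-=\|\cdot\|$ and $\Theta=1$. On $(0,2R]$, by \eqref{harm} and $0\le K_2\le I$,
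\[
\langle\bar h-h,h\rangle=\langle(I-K_2)\bar h,K_2\bar h\rangle\ge0 .
\]
Hence $\mathcal I_1\ge-\|m\|\,\E\|\bar h(J_1)-h(J_1)\|\ge-C\omega$, and likewise for $\mathcal I_2$. Now \eqref{keyineq} gives $(\frac14-\omega)_+^2\le C(\omega+\omega^2)$. So $\omega\ge c_*$, where $c_*>0$ does not depend on $R$. Fix $R$ with $R^{\gamma-\alpha_*}\le c_*/2$. Then $\|m\|\ge c_*/2$ for all $t\ge t_R$, and \eqref{mP} concludes the proof.
\end{proof}

\section{CTRW limits and anomalous relaxation in anisotropic media}

We return to equation \eqref{sde}, and $P_t$ again denotes its transition operator. Our assumption on the potential is the following.
\begin{itemize}
\item[(V)] $V$ is smooth, and each of its derivatives of order at least two is bounded. The probability measure $\mu=e^{-V}dx$, and the conditional laws of each component given any value of the others, satisfy the Poincar\'e inequality $g_0\operatorname{Var}\varphi\le\E|\nabla\varphi|^2$ with a common $g_0>0$.
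\end{itemize}
The Poincar\'e inequalities hold, for instance, if $V$ is a bounded perturbation of a uniformly convex function (see \cite{BGL}, Chapter 4). Thus potentials with several wells are allowed. We shall use that a Poincar\'e inequality bounds a small exponential moment of every centered $1$-Lipschitz function in terms of $g_0$ (\cite{BGL}, Section 4.4). Constants may now depend on $V$.

Let $A_i=-\Delta_i+\nabla_iV\cdot\nabla_i$, so that $-A_i$ is the self-adjoint generator of the diffusion of the $i$-th component with the others frozen. By (V), $A_i\Pi_i=0$ and $A_i\ge g_0(I-\Pi_i)$.

\subsection{A functional limit result}

Given continuous non-decreasing clocks and a Brownian path, \eqref{sde} has a unique solution by Picard iteration. This solution is continuous in the clocks. Indeed, suppose that continuous non-decreasing clocks $\ell^n$ converge to $L$ uniformly on $[0,t]$. Approximating $\nabla_iV(X)$ by step functions, we see that
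\[
\sup_{s\le t}\Bigl|\int_0^s\nabla_iV(X)\,d(\ell_i^n-L_i)\Bigr|+\sup_{s\le t}|B_i(\ell_i^n(s))-B_i(L_i(s))|\to0 .
\]
Gronwall's lemma, with respect to $\sum_i d\ell_i^n$, then gives uniform convergence of the solutions. In particular, approximating $L$ by clocks which increase one at a time shows that $\mu$ is invariant. So $P_t$ is a contraction on $\HH$.

Until Subsection \ref{sdep}, the $H_i$ are independent and $\E e^{-\eta H_i(s)}=e^{-s\eta^{\alpha_i}}$, with $\alpha_i\in(0,1)$.

\begin{prop}\label{limit}
The CTRWs with $K_i=(I+A_i/n)^{-1}$ and $\bar F_i(y)=\mathcal E_{\alpha_i}(-ny^{\alpha_i})$ satisfy \emph{(K)} and \emph{(F)} with constants independent of $n$. As $n\to\infty$ they converge in law to the solution of \eqref{sde}, uniformly on bounded time intervals. Their transition operators satisfy $P_t^{(n)}v\to P_tv$ for all $v\in\HH$.
\end{prop}

\begin{proof}
Condition (K) holds with $g=g_0/(1+g_0)$. The function $y\mapsto\mathcal E_\alpha(-y^\alpha)$ is completely monotone, and $|x\mathcal E_\alpha(-x)-1/\Gamma(1-\alpha)|\le C/(1+x)$ for $x\ge0$ (see \cite{GKMR}, Chapter 3). This gives (F) with $\delta_0=\alpha_*$.

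Let $Y_i$ be independent compound Poisson processes with unit rate and standard exponential jumps. The process $n^{-1}Y_i(nL_i(\cdot))$ jumps at the epochs of a renewal process whose inter-arrival times have Laplace transform $n/(n+\eta^{\alpha_i})$, and hence tail $\bar F_i$. The walk is obtained by running the $i$-th diffusion, at each such epoch, for a time equal to the jump.

By the law of large numbers, these clocks converge to $L$ uniformly on $[0,t]$, almost surely. Spread their jumps linearly over disjoint intervals of length at most $1/n$ ending at the epochs. The resulting continuous clocks also converge to $L$. The corresponding solution of \eqref{sde} agrees with the walk outside these intervals, and the walk is constant inside them. So the walks converge uniformly to $X$. Dominated convergence gives $P_t^{(n)}v\to P_tv$ for bounded continuous $v$, and the general case follows by density.
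\end{proof}

\subsection{The exact exponent}

Since the $A_i$ are unbounded, the norm of $\HH$ does not satisfy \eqref{weak} uniformly in $n$. We use a dual Sobolev norm, in which the $A_i$ remain almost non-negative.

\begin{prop}\label{sob}
Let $d=2$ and assume \emph{(V)}. Then $\rho<1$. For every $\eta\in(0,1]$ there are a Hilbert norm $\|\cdot\|_-\le\|\cdot\|$ on $\HH$ and a constant $\Theta\ge1$ with the following properties. Each $A_i$ extends to a map from $\HH$ into the completion of $(\HH,\|\cdot\|_-)$, and for all $v,\varphi\in\HH$,
\begin{gather}
\|A_iv\|_-\le\Theta\|v\|,\qquad\langle A_iv,v\rangle_-\ge-C\eta\|v\|_-^2,\label{s1}\\
\langle S\varphi,v\rangle\le\bigl(\|S\varphi\|+C\sqrt\eta\,\|\varphi\|\bigr)\|v\|_-.\label{s2}
\end{gather}
Here $C$ does not depend on $\eta$.
\end{prop}

\begin{proof}
On the space $C_b^\infty$ of bounded smooth functions with bounded derivatives, put $\|\varphi\|_+^2=\sum_{|\nu|\le2}\eta^{|\nu|}\|\partial^\nu\varphi\|^2$. The dual norm
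\[
\|v\|_-=\sup\{\langle v,\varphi\rangle:\varphi\in C_b^\infty,\ \|\varphi\|_+\le1\}
\]
is a Hilbert norm, and it is bounded by $\|v\|$. Integration by parts gives
\begin{equation}\label{A2}
\|A_i\varphi\|^2=\|\nabla_i^2\varphi\|^2+\int\nabla_i^2V(\nabla_i\varphi,\nabla_i\varphi)\,d\mu\le C\eta^{-2}\|\varphi\|_+^2 .
\end{equation}
Defining $A_iv$ as the functional $\varphi\mapsto\langle v,A_i\varphi\rangle$, we get the first part of \eqref{s1}.

The commutator $\partial^\nu A_i\varphi-A_i\partial^\nu\varphi$ is a combination, with bounded coefficients, of components of $\nabla_i\partial^{\nu'}\varphi$ with $|\nu'|<|\nu|$. Therefore
\[
\langle A_i\varphi,\varphi\rangle_+\ge\|\nabla_i\varphi\|_+^2-C\sqrt\eta\,\|\nabla_i\varphi\|_+\|\varphi\|_+\ge-C\eta\|\varphi\|_+^2 .
\]
The semigroup $e^{-sA_i}$ preserves $C_b^\infty$, because the spatial derivatives of its stochastic flow are bounded on bounded time intervals. Hence $\|e^{-sA_i}\varphi\|_+\le e^{C\eta s}\|\varphi\|_+$ and, by duality, $\|e^{-sA_i}v\|_-\le e^{C\eta s}\|v\|_-$. Differentiation at $s=0$ gives the second part of \eqref{s1} on the domain of $A_i$. It extends to $\HH$ by the first part.

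Next let $\varphi\in\HH$ be bounded. Then $S\varphi=\Pi_1\psi$, where $\psi=\Pi_2\Pi_1\varphi$ is a bounded function of $x_1$, and
\[
S\varphi(x_2)=\int\psi(x_1)e^{-V(x_1,x_2)}dx_1\Big/\int e^{-V(x_1,x_2)}dx_1 .
\]
All derivatives of $V$ of order at least one are Lipschitz. Their exponential integrability justifies differentiation under the integrals, and bounds their centered conditional moments uniformly in $x_2$. Each derivative of $S\varphi$ is a linear combination of joint cumulants, under $\mu(\cdot\mid x_2)$, of $\psi$ (appearing once) and such derivatives of $V$. By the Cauchy--Schwarz inequality, $|\partial^\nu S\varphi|\le C_\nu(\Pi_1\psi^2)^{1/2}$. Thus $S\varphi\in C_b^\infty$ and $\|\partial^\nu S\varphi\|\le C_\nu\|\varphi\|$. This proves \eqref{s2} for bounded $\varphi$, and then for all $\varphi$ by density.

Finally, $S\varphi$ depends only on $x_2$. The Poincar\'e inequality for $\mu$ and \eqref{A2} with $\eta=1$ give
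\[
g_0\|S\varphi\|^2\le\langle A_2S\varphi,(I-\Pi_2)S\varphi\rangle\le C\|\varphi\|\,\|(I-\Pi_2)S\varphi\| .
\]
The inequality between the outer terms extends to all $\varphi\in\HH$. Also $\|(I-\Pi_2)S\varphi\|^2=\langle(I-S)S\varphi,S\varphi\rangle$. If $\rho=1$, approximate eigenvectors of $S$ for the value $1$ give a contradiction.
\end{proof}

We can now prove the main result.

\begin{te}\label{main}
Let $d=2$, and let $L_1,L_2$ be independent inverse stable subordinators with indices $\alpha_1,\alpha_2\in(0,1)$. Let $V$ satisfy \emph{(V)}, and suppose that it is not of the form $V_1(x_1)+V_2(x_2)$. Then $0<\rho<1$, and the solution of \eqref{sde} satisfies
\[
\|P_t\|\asymp t^{-\gamma},
\]
where $\gamma$ is the unique root of \eqref{gamma} in $(0,\alpha_1\wedge\alpha_2)$. If the maximal correlation is attained, that is, $Se=\rho^2e$ for some $e\ne0$, then also $\|P_te\|\asymp t^{-\gamma}$.
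\end{te}

\begin{proof}
The two components are not independent under $\mu$, so $\rho>0$. By Proposition \ref{sob}, $\rho<1$. We apply Section 3 to the walks of Proposition \ref{limit}, with the same vector $e=e_t$ for all $n$. The upper bound follows from \eqref{up} by letting $n\to\infty$.

For the lower bound, fix $R$ and use the notation of Subsection \ref{canc}, with the norm of Proposition \ref{sob}. We have $e=S\varphi$ with $\|\varphi\|\le2/\rho^2$, and $n(I-K_i)=A_iK_i$. So \eqref{weak} holds for small $\eta$, by \eqref{s1} and \eqref{s2}. Equation \eqref{harm} says that $n(\bar h-h)=A_2h$ on $(0,2R]$. Hence
\[
\mathcal I_1=n\E\langle A_2G_1,G_1\rangle_-+n\E\langle\chi(J_1)A_2m,G_1\rangle_-\ge-C\eta\,n\E\|G_1\|_-^2-C\omega^2,
\]
where we used \eqref{s1}, and \eqref{Psi2} with $\Psi=\chi A_2m$. The analogous bound holds for $\mathcal I_2$.

Choose $\eta$, depending on $R$, so small that also $C\eta\le c_R$. Then \eqref{keyineq} gives $(\frac14-\omega)_+^2\le C\omega^2$. Thus $\omega\ge c_*$, where $c_*>0$ does not depend on $R$, $n$ or $t\ge t_R$. Now fix $R$ with $R^{\gamma-\alpha_*}\le c_*/2$; this also fixes $\eta$ and $\Theta$. We obtain $\|m\|\ge c_*/(2\Theta)$. By \eqref{mP}, there is $t_0$ such that
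\[
\|P_t^{(n)}e_t\|\ge\frac{c_*}{4\Theta}\,t^{-\gamma}\qquad\text{for all }t\ge t_0\text{ and all }n .
\]
Let $n\to\infty$ with $t$ fixed. For the last assertion, take $e_t$ to be the normalized eigenvector.
\end{proof}

\begin{ex}
Let $V$ be a positive definite quadratic form on $\mathbb R^2$, up to a constant. Then $\rho$ is the absolute value of the ordinary correlation of $\mu$, and it is attained by linear functions. For $\rho>0$, the theorem therefore describes the decay of the mean position. If $\alpha_1=\alpha_2=1/2$, formula \eqref{equal} becomes $\gamma=\frac1\pi\arccos\rho$. For instance, correlation $1/2$ turns the law $t^{-1/2}$ into $t^{-1/3}$.
\end{ex}

\begin{os}
As $\rho$ increases from $0$ to $1$, the exponent $\gamma$ decreases from $\alpha_1\wedge\alpha_2$ to $(\alpha_1+\alpha_2-1)_+$. Hence a strong coupling can make the exponent arbitrarily small if and only if $\alpha_1+\alpha_2\le1$.
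\end{os}

\subsection{Any number of independent clocks}

For general $d$, let
\[
\lambda=\inf\Bigl\{\sum_{i=1}^d\alpha_i\|(I-\Pi_i)v\|^2:\ v\in\HH,\ \|v\|=1\Bigr\}.
\]
This is the spectral gap of the Gibbs sampler which updates component $i$ at rate $\alpha_i$.

\begin{te}\label{many}
For every $\varepsilon>0$ we have $\|P_t\|\le C_\varepsilon t^{-\lambda/2+\varepsilon}$ for $t\ge1$. This holds for the CTRWs satisfying \emph{(K)} and \emph{(F)}, and for \eqref{sde} under \emph{(V)} with independent stable clocks.
\end{te}

\begin{proof}
By Proposition \ref{limit}, it suffices to treat the walks uniformly in $n$. Fix $\varepsilon\in(0,1)$ and a unit vector $v_0\in\HH$. Put $v(s)=U(s)^*v_0$, so that $\|v(s)\|$ is non-increasing and $\E v(s)=P_s^*v_0$.

Call a time $s\ge b$ \emph{quiet} if no clock has an epoch in $(s-b,s]$. The quiet times form intervals $[\sigma_k,\tau_k)$, with $\sigma_{k+1}\ge\tau_k+b$. For $b\ge1$ large enough, two facts hold.

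(a) At a quiet time $s$, the hazard rate of clock $i$ is at least $(1-\varepsilon)\alpha_i/s$. Indeed, its age lies in $[b,s]$, and $\liminf_{y\to\infty}yf_i(y)/\bar F_i(y)\ge\alpha_i$ by (F) and monotonicity.

(b) Suppose that $\tau_k$ is an epoch of clock $i$. With conditional probability at least $1-\varepsilon$, the interval $[\tau_k,\tau_k+\sqrt b]$ contains a marked epoch of clock $i$ and no epoch of the other clocks. This follows from Proposition \ref{aux}(ii), and from $\bar F_j(y+\sqrt b)/\bar F_j(y)\to1$ uniformly in $y\ge b$. On this event $\|v\|^2$ decreases by $\|(I-\Pi_i)v(\sigma_k)\|^2$.

Put $\lambda'=(1-\varepsilon)^2\lambda$ and fix $t$. Condition on the epochs and marks up to $\sigma=\sigma_k\le t$, and write
\[
\mathcal J=\E\int_\sigma^{\tau_k\wedge t}(s/\sigma)^{\lambda'}\frac{ds}s .
\]
Then $\E((\tau_k\wedge t)/\sigma)^{\lambda'}=1+\lambda'\mathcal J$. By (a), (b) and the definition of $\lambda$,
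\begin{align*}
&\E\Bigl[\Bigl(\frac{\tau_k\wedge t}\sigma\Bigr)^{\lambda'}\|v(\sigma_{k+1}\wedge(t+b))\|^2\Bigr]\\
&\qquad\le(1+\lambda'\mathcal J)\|v(\sigma)\|^2-(1-\varepsilon)^2\mathcal J\sum_i\alpha_i\|(I-\Pi_i)v(\sigma)\|^2\le\|v(\sigma)\|^2 .
\end{align*}
Let $\Lambda(t)=\int_0^t\one_{\{s\text{ quiet}\}}ds/s$. Iterating over $k$ gives $\E[e^{\lambda'\Lambda(t)}\|v(t+b)\|^2]\le1$. By the Cauchy--Schwarz inequality, $\|P_{t+b}\|^2\le\E e^{-\lambda'\Lambda(t)}$.

The variable $\log2-(\Lambda(2s)-\Lambda(s))$ lies in $[0,\log2]$. By Proposition \ref{aux}(iii), its conditional mean given the past up to $s$ tends to $0$ uniformly as $s\to\infty$. So for large $s$ the conditional mean of $e^{-\lambda'(\Lambda(2s)-\Lambda(s))}$ is at most $2^{-\lambda'+\varepsilon}$. Thus $\E e^{-\lambda'\Lambda(t)}\le Ct^{-\lambda'+\varepsilon}$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

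\begin{os}
Suppose $0<c_1I\le\nabla^2V\le c_2I$. Linearizing the entropy inequality of \cite{ALZ}, Theorem 3.1, gives $\sum_i\|(I-\Pi_i)v\|^2\ge(c_1/c_2)\|v\|^2$. Hence $\lambda\ge\alpha_*c_1/c_2$ in every dimension. For $d=2$ and equal indices we have $\lambda=\alpha(1-\rho)$, and \eqref{equal} shows that $\gamma/\lambda\to1$ as $\alpha\to0$. So the factor $1/2$ in Theorem \ref{many} cannot be replaced by a constant larger than $1$.
\end{os}

\subsection{Dependent clocks}\label{sdep}

We finally show that independence of the clocks is not the cause of the slowdown. Let $H$ be any driftless $d$-variate $\alpha$-stable subordinator with non-zero components, with an arbitrary spectral measure as in \cite{BMR}. Let $V(x)=\frac12x^\top Qx+\text{const}$ on $\mathbb R^d$, where $Q$ is positive definite and $Q_{ij}\le0$ for $i\ne j$. This covers pinned networks of springs. For $d=2$ the sign condition can always be achieved by a reflection.

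\begin{te}\label{dep}
If $H_i=H_j$ almost surely whenever $Q_{ij}\ne0$, then $\|P_t\|\asymp t^{-\alpha}$. Otherwise there is $\varepsilon>0$ such that $\|P_t\|\ge ct^{-\alpha+\varepsilon}$ for all large $t$.
\end{te}

\begin{proof}
In the first case, given the clocks, $X$ splits into independent Ornstein--Uhlenbeck processes, each run by a single clock. So $\|P_t\|\le\sum_i\E e^{-cL_i(t)}\le Ct^{-\alpha}$, and a linear eigenfunction gives the reverse bound.

In the second case we may assume that $Q_{12}<0$ and that the L\'evy measure of $\tilde H=(H_1,H_2)$ charges $\{y_1>y_2\}$.

\emph{Step 1: the mean position.} Given the clocks, the mean of $X$ solves a linear system with non-negative off-diagonal coefficients. Start it from $x_1=Q_{11}^{-1/2}$, $x_2=Q_{22}^{-1/2}$ and $x_i=0$ for $i>2$. By comparison, its first component is at least $Q_{11}^{-1/2}m_1$, where $m_1(0)=m_2(0)=1$ and
\[
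dm_1=-Q_{11}(m_1-\varrho m_2)\,dL_1,\qquad dm_2=-Q_{22}(m_2-\varrho m_1)\,dL_2,
\]
with $\varrho=-Q_{12}/\sqrt{Q_{11}Q_{22}}\in(0,1)$. Since $P_t$ preserves the finite-dimensional space of linear functions, $\|P_t\|\ge c\,\E m_1(t)$.

The pair $(m_1-\varrho m_2,m_2-\varrho m_1)$ also solves a system with non-negative off-diagonal coefficients, so it stays non-negative. Hence $m_1\ge\varrho m_2\ge\varrho^2m_1$ at all times. It follows that, on an interval where $L_2$ is constant, $m_1$ stays above $\varrho^2$ times its initial value. Also $m_1\ge e^{-Q_{11}L_1}$.

\emph{Step 2: separating the clocks.} For some $\eta\in(0,1/4)$, the L\'evy measure charges a cone $\Gamma$ which is either $\{\eta y_1\le y_2\le(1-3\eta)y_1\}$ or the axis $\{y_2=0\}$. Let $|\cdot|$ be the $\ell^1$ norm. Put $s_0=1$ and
\[
R_k=H_1(s_k),\qquad s_{k+1}=\inf\{s>s_k:|\tilde H(s)-\tilde H(s_k)|>\eta R_k\}.
\]
During $[s_k,s_{k+1})$, the process $H_1$ stays in the window $W_k=[R_k,(1+\eta)R_k]$.

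Let $2/\eta<\Lambda<\Lambda'$. Step $k$ \emph{succeeds} if the jump $y$ at $s_{k+1}$ lies in $\Gamma$, satisfies $\Lambda\le y_1/R_k\le\Lambda'$ and, when $k\ge1$, $H_2$ has jumped across $W_{k-1}$ before $s_{k+1}$. The event
\[
\Omega_0=\{1\le R_0\le M_0,\ H_2(1)\le(1-2\eta)R_0\}
\]
has positive probability for large $M_0$, since one large jump in $\Gamma$ produces it. Let $\Omega_k$ be the event that $\Omega_0$ holds and steps $0,\dots,k-1$ succeed. By induction, on $\Omega_k$ we have $H_2(s_k)\le(1-2\eta)R_k$, and so $H_2(s_{k+1}-)\le(1-\eta)R_k$.

Let $\mathcal G_k$ be the history of $\tilde H$ up to $s_k$. We claim that, for a suitable $\Lambda$, on $\Omega_k$,
\begin{equation}\label{step}
\E\bigl[(R_{k+1}/R_k)^{\alpha-\varepsilon};\Omega_{k+1}\bigm|\mathcal G_k\bigr]\ge c\int_\Lambda^{\Lambda'}y^{-1-\varepsilon}dy,
\end{equation}
with $c$ independent of $\Lambda'$ and of $\varepsilon\in(0,\alpha)$.

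If $k=0$, put $s'=s_k$. Do the same if $\Gamma$ is not the axis; in that case the jump at $s_k$ has already carried $H_2$ across $W_{k-1}$. In the remaining case, let $s'$ be the first passage time of $H_2$ above $R_{k-1}$. The distance to be covered lies in $[\eta R_{k-1},R_{k-1}]$. By scaling, $H_2$ jumps across $W_{k-1}$ at $s'$ with probability bounded below, and $|\tilde H(s')-\tilde H(s_k)|/R_{k-1}$ is tight. Since $R_k\ge\Lambda R_{k-1}$, we can fix $\Lambda$ so large that, with probability bounded below, the crossing occurs and $|\tilde H(s')-\tilde H(s_k)|\le\eta R_k/2$.

In all cases, the conditional mean of $s_{k+1}-s'$ is then at least $cR_k^\alpha$. Jumps in $\Gamma$ occur with intensity $cy_1^{-1-\alpha}dy_1$, and $R_{k+1}\ge y_1$. The compensation formula gives \eqref{step}.

\emph{Step 3: conclusion.} Choose $\Lambda'$ large, and then $\varepsilon$ small, so that the right side of \eqref{step} is at least $\varrho^{-2}$. Then $\varrho^{2k}R_k^{\alpha-\varepsilon}\one_{\Omega_k}$ is a submartingale. For $t\ge M_0$, let $\tau$ be the first $k\ge1$ such that $\Omega_k$ fails or $R_{k-1}>t$. This time is bounded, and $R_\tau\le(\Lambda'+2)^2t$ on $\Omega_\tau$. Therefore
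\[
\E[\varrho^{2\tau};\Omega_\tau]\ge ct^{-\alpha+\varepsilon}.
\]
On $\Omega_\tau$, the clock $L_1$ increases in $[R_0,t]$ only within $W_0,\dots,W_{\tau-2}$, and $L_2$ is constant on each of these windows. Since $L_1(R_0)=1$, Step 1 gives $m_1(t)\ge e^{-Q_{11}}\varrho^{2\tau}$ on $\Omega_\tau$. As $m_1\ge0$ always, the theorem follows.
\end{proof}

\end{document}
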